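\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}

\title{\textbf{Maximal functions along analytic hypersurfaces with arbitrary dilation groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the real-analytic hypersurfaces in $\R^n$ whose maximal function, taken over a dilation group $t^A$, is bounded on $L^p$ for every $p>2$. There is no restriction on the dimension or on the group. Only two obstructions occur. One is detected by testing on slabs. The other is an explicit list of hyperplanes and cylinders, for which no finite $p$ is admissible. Outside this list, we prove Stein's conjecture on Fourier decay of order $1/2$ for analytic hypersurfaces and all dilation groups, and we extend to the same setting Sogge's one-curvature theorem and Zimmermann's theorem on surfaces through the origin. Slabs also decide, in any codimension, whether some $p<2$ is admissible.
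\end{abstract}

\tableofcontents

\section{Introduction}

By the theorems of Stein \cite{St1} and Bourgain \cite{B}, the spherical maximal function
\[
\sup_{t>0}\Big|\int_{S^{n-1}}f(x-ty)\,d\sigma(y)\Big|
\]
is bounded on $L^p(\R^n)$ exactly when $p>n/(n-1)$. When the sphere is replaced by a hypersurface $S$ whose curvature may vanish, the exponent $2$ becomes a dividing line. Fourier decay of order greater than $1/2$ gives a bound for some $p<2$; see Greenleaf \cite{G} and Rubio de Francia \cite{R}.

Bounds for all $p>2$ are known in three general situations. Sogge \cite{So} proved them when one principal curvature does not vanish. Stein conjectured them under Fourier decay of order $1/2$; this was proved by Oh \cite{Oh}, after the work of Ikromov-Kempe-M\"uller \cite{IKM} in $\R^3$. Zimmermann \cite{Z} proved them near the origin for analytic surfaces in $\R^3$ that pass through the origin, however flat they are. See Lee-Lee-Oh-Oh \cite{LLOO} for higher dimensions, and \cite{BLMW} for recent work on mixed homogeneous surfaces.

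Non-isotropic dilations have been part of the subject since its beginning \cite{SW,G,IS}. Arguments based on $L^2$ adapt well to them. The three results above, however, rest on local smoothing, and hence on cinematic curvature \cite{MSS}, which a non-isotropic dilation can destroy. In fact all three fail for the parabola $(s,2s+s^2)$ and the dilations $(t,t^2)$.

The closest positive results are due to Li \cite{Li}, who treated diagonal dilations $(t^{a_1},t^{a_2},t^{a_3})$ in $\R^3$. She obtained the range $p>2$ for graphs $x_3=\Phi(x_1,x_2)$ with $\partial_2\Phi(0)=0$ and $\partial_2^2\Phi(0)\ne0$ when $2a_2\neq a_3$, and for several classes of finite type. These include the plane curves $(s,s^d\phi(s))$ with dilations $(t,t^d)$, for which the cinematic curvature degenerates at the origin.

Our aim is to decide, for every analytic hypersurface and every dilation group, whether the range $p>2$ holds. The argument has three parts:
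\begin{enumerate}
\item an $L^2$ estimate, up to logarithms, in terms of slabs;
\item a power gain in $L^6$ away from the zero set of an analytic function that plays the role of the cinematic curvature;
\item a Nikodym type construction when no such function exists.
\end{enumerate}

Throughout, $n\ge2$, $A$ is a real $n\times n$ matrix whose eigenvalues have positive real parts, and $\delta_t=\exp((\log t)A)$. Let $\Omega\subset\R^{n-1}$ be open and connected, let $\Gamma:\Omega\to\R^n$ be a real-analytic immersion, and put $S=\Gamma(\Omega)$. For compact $U\subset\Omega$ define
\[
\M_Uf(x)=\sup_{t>0}\int_U|f(x-\delta_t\Gamma(u))|\,du .
\]
We take $f$ continuous; bounds extend to indicator functions of open sets by monotone convergence. Cubes are closed and have non-empty interior.

\subsection{Exceptional hypersurfaces}

We call $S$ a \emph{cylinder} if its normal vectors span a two-dimensional space, so that $S$ is locally the product of a plane curve and $\R^{n-2}$. We call $S$ \emph{$z$-invariant} if the vector field $x\mapsto A(x-z)$ is tangent to $S$. This means that the dilations centered at $z$ preserve $S$ locally.

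\begin{dfn}
$S$ is \emph{exceptional} if it is not $0$-invariant and
\begin{enumerate}
\item[(I)] $S$ is contained in a hyperplane, or
\item[(II)] $S$ is a cylinder which is $z$-invariant for some $z\in\R^n$.
\end{enumerate}
\end{dfn}

The parabola above is of type (II), with $z=(-1,-1)$. For isotropic dilations the only exceptional hypersurfaces are pieces of hyperplanes that miss the origin.

\begin{thm}\label{exc}
If $S$ is exceptional, then $\M_U$ is unbounded on $L^p(\R^n)$ for every cube $U\subset\Omega$ and every $p<\infty$.
\end{thm}

\subsection{$L^p$ estimates for $p>2$}

\begin{thm}\label{points}
Suppose that $S$ is not exceptional, and that at least one of the following holds at $x_0=\Gamma(u_0)$:
\begin{enumerate}
\item[(i)] some principal curvature is non-zero;
\item[(ii)] the normal vector is not an eigenvector of $A^T$;
\item[(iii)] the affine tangent hyperplane contains the origin, as it does when $x_0=0$.
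\end{enumerate}
Then there is a cube $U$ centered at $u_0$ such that $\M_U$ is bounded on $L^p(\R^n)$ for all $p>2$.
\end{thm}

If $A$ has no real eigenvalue, the theorem applies at every point. If $A$ is diagonal with distinct entries, it omits only flat points with tangent hyperplane $\{x_j=c\}$, $c\ne0$. At such points the range $p>2$ can fail, as the graph $x_n=1+|x'|^{2m}$ shows for large $m$.

\begin{thm}\label{stein}
Suppose that $S$ is not exceptional, that $0\le\psi\in C_0^\infty(\Omega)$, and that for every $\epsilon>0$
\[
\Big|\int e^{-i\xi\cdot\Gamma(u)}\psi(u)\,du\Big|\le C_\epsilon(1+|\xi|)^{-1/2+\epsilon}.
\]
Then $f\mapsto\sup_{t>0}\int|f(\cdot-\delta_t\Gamma(u))|\psi(u)\,du$ is bounded on $L^p(\R^n)$ for all $p>2$.
\end{thm}

\begin{rem}
For no $A$ can the exponent $2$ be lowered. The matrix $A^T$ has an invariant plane $V$. Let $S$ be a cylinder with normals in $V$ which is not $0$-invariant, and let $f$ be the indicator function of the $h$-neighborhood of $V^\perp$ in a large ball. The dilates of $S$ sweep out an open subset of $\R^n/V^\perp$, so $\M_Uf\gtrsim h$ on a fixed open set. Since $\|f\|_p\approx h^{2/p}$, boundedness forces $p\ge2$.
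\end{rem}

\subsection{A characterization by slabs}

For $h>0$ put
\[
W_U(h)=\sup_{|\omega|=1}\int_\R\ \sup_{1\le t\le2}\big|\{u\in U:|\omega\cdot\delta_t\Gamma(u)-s|\le h\}\big|^2\,ds .
\]

\begin{thm}\label{char}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\M_U$ is bounded on $L^p(\R^n)$ for every cube $U\subset\Omega$ and every $p>2$.
\item[(b)] $S$ is not exceptional, and $W_U(h)\le C_{U,\epsilon}h^{1-\epsilon}$ for every cube $U\subset\Omega$, every $\epsilon>0$ and $0<h\le1$.
\end{enumerate}
\end{thm}

Below the exponent $2$ slabs are the only obstruction, and the codimension is irrelevant.

\begin{thm}\label{below}
Let $\Gamma$ be a real-analytic immersion of a connected open set $\Omega\subset\R^k$ into $\R^n$, $1\le k<n$, whose image lies in no hyperplane. Let $U\subset\Omega$ be a cube. Then $\M_U$ is bounded on $L^p(\R^n)$ for some $1<p<2$ if and only if $W_U(h)\lesssim h^{1+\epsilon}$, $0<h\le 1$, for some $\epsilon>0$.
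\end{thm}

For $A=I$, Theorems \ref{points} and \ref{stein} reduce to the known results quoted above. We do not determine the critical exponent when it is finite and larger than $2$. In particular, the conjecture of Iosevich-Sawyer \cite{IS} on Fourier decay slower than $1/2$ is not settled here.

Several of our tools come from earlier work. The use of o-minimality to bound oscillatory integrals by sublevel sets is due to Basu-Guo-Zhang-Zorin-Kranich \cite{BGZZ}; we apply it to increments in the dilation parameter. The use of cone decoupling for maximal averages, with successive approximation by parabolas, goes back to Pramanik-Seeger \cite{PS}. Interpolating such a gain with a borderline $L^2$ bound is also the plan of \cite{Oh}. The set behind Theorem \ref{exc} is the form of the Perron tree used by Keich \cite{K}; for Nikodym type sets of plane curves see \cite{CCG}.

\section{Proof of the $L^2$ estimates}

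\subsection{Preliminaries}

In this subsection and the next, $\Omega$ may have any dimension. Write $D_r=e^{rA}$. For a bounded function $a$ with compact support in $\Omega$, let
\[
\A^a_rf(x)=\int f(x-D_r\Gamma(u))a(u)\,du,\qquad m^a(\xi,r)=\int e^{-i\xi\cdot D_r\Gamma(u)}a(u)\,du.
\]
Let $\sum_\lambda P_\lambda$, $\lambda=1,2,4,\dots$, be a smooth Littlewood-Paley decomposition. For $\lambda\ge2$ the multiplier of $P_\lambda$ is $\beta(\xi/\lambda)$, supported where $\lambda/2\le|\xi|\le2\lambda$. Put
\[
M^a_\lambda f=\sup_{0\le r\le1}|\A_r^aP_\lambda f|.
\]

\begin{lem}\label{global}
Let $2\le p<\infty$, and suppose that $\|M_\lambda^a\|_{p\to p}\lesssim\lambda^{-\epsilon}$ for some $\epsilon>0$. Then $f\mapsto\sup_{r\in\R}|\A^a_rf|$ is bounded on $L^p$. If $p=2$, it is also bounded on $L^{p_1}$ for some $p_1\in(1,2)$.
\end{lem}

\begin{proof}
Define $P_{\lambda,k}$ by $(P_{\lambda,k}f)\circ D_k=P_\lambda(f\circ D_k)$. The maximal function is at most $\sum_\lambda N_\lambda f$, where
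\[
N_\lambda f=\sup_{k\in\Z}\,\sup_{0\le r\le1}|\A^a_{k+r}P_{\lambda,k}f|.
\]
For $0\le r\le 1$ the kernel of $\A_r^aP_\lambda$ is $O(\lambda^n(1+|x|)^{-n-1})$. The non-isotropic Hardy-Littlewood theorem \cite{SW} therefore gives $\|N_\lambda\|_{s\to s}\lesssim_s\lambda^n$ for every $s>1$.

Let $\lambda\ge2$. Since $|D_l^T\xi|\gtrsim e^{cl}|\xi|$ for $l\ge0$, the multipliers $\beta(D_k^T\xi/\lambda)$ of the $P_{\lambda,k}$ have bounded overlap in $k$. Interpolation between $2$ and $\infty$ gives $\sum_k\|P_{\lambda,k}f\|_p^p\lesssim\|f\|_p^p$. Choose $\widetilde P_\lambda$ of the same type with $P_\lambda=P_\lambda\widetilde P_\lambda$; the same inequality holds for it. By scaling,
\[
\|N_\lambda f\|_p^p\le\|M^a_\lambda\|_{p\to p}^p\sum_k\|\widetilde P_{\lambda,k}f\|_p^p\lesssim\lambda^{-\epsilon p}\|f\|_p^p .
\]
Now sum in $\lambda$. For the last assertion, first interpolate with the bound for $s=3/2$.
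\end{proof}

\begin{lem}\label{besov}
Let $\lambda\ge2$. Suppose that for $\lambda/2\le|\xi|\le2\lambda$ and $|w|\le1$,
\[
\int_{-3}^3|m^a(\xi,r)|^2dr\le B^2,\qquad \int_{-2}^2|m^a(\xi,r+w)-m^a(\xi,r)|^2dr\le B^2|w|.
\]
Then $\|M^a_\lambda\|_{2\to2}\lesssim B\log\lambda+\lambda^{-1}$.
\end{lem}

\begin{proof}
Fix $\chi\in C_0^\infty(-1,2)$ equal to $1$ on $[0,1]$, and let $g=\chi\, m^a(\xi,\cdot)$. Then $\|g\|_2\lesssim B$, $\|g(\cdot+w)-g\|_2\lesssim B|w|^{1/2}$ for all $w$, and $\|g'\|_2\lesssim\lambda$. Hence the inhomogeneous Littlewood-Paley pieces of $g$ satisfy
\[
\|\Delta_jg\|_2\lesssim\min(B2^{-j/2},\lambda2^{-j}),\qquad j\ge0.
\]
Bernstein's inequality in $r$ and Plancherel's theorem in $x$ give
\[
\|M_\lambda^af\|_2\lesssim\sum_{j\ge0}2^{j/2}\|\Delta_j(\chi\A^a_rP_\lambda f)\|_{L^2(\R^{n+1})}\lesssim\sum_{j\ge0}\min(B,\lambda2^{-j/2})\|f\|_2. \qedhere
\]
\end{proof}

We say that a weight $\psi\ge0$ satisfies \emph{condition} (L) if $\|M^\psi_\lambda\|_{2\to2}\lesssim_\epsilon\lambda^\epsilon$ for every $\epsilon>0$.

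\begin{lem}\label{dom}
If $\psi$ satisfies \textup{(L)}, then $\|M^a_\lambda\|_{2\to2}\lesssim_\epsilon\lambda^\epsilon$ uniformly over all $a$ with $|a|\le\psi$.
\end{lem}

\begin{proof}
Let $\Phi$ be the convolution of $(1+|x|)^{-n-1}$ with a non-zero, non-negative Schwartz function whose spectrum lies in the unit ball. Then $|P_\lambda f|\lesssim g:=|f|*\lambda^n\Phi(\lambda\,\cdot)$. We have $\|g\|_2\lesssim\|f\|_2$, and the spectrum of $g$ lies in $\{|\xi|\le\lambda\}$. Thus $M_\lambda^af\lesssim\sup_{0\le r\le 1}\A_r^\psi g\le\sum_{\mu\le2\lambda}M_\mu^\psi g$.
\end{proof}

\subsection{From slabs to $L^2$}

By covering intervals, $W_U(Ch)\lesssim_C W_U(h)$. Since $\omega\cdot D_{r_0+r}\Gamma=D_{r_0}^T\omega\cdot D_r\Gamma$, enlarging the range of $t$ to a fixed compact subset of $(0,\infty)$ changes $W_U$ by a bounded factor.

\begin{prop}\label{slabL2}
For a cube $U\subset\Omega$ and $\lambda\ge2$,
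\[
\|M_\lambda^{1_U}\|_{2\to2}\lesssim\big(\lambda W_U(1/\lambda)\big)^{1/2}\log\lambda+\lambda^{-1}.
\]
\end{prop}

\begin{proof}
Write $\xi=\omega/h$ with $|\omega|=1$ and $h\approx1/\lambda$. Let $m(r)=m^{1_U}(\xi,r)$, and for $|r|,|r'|\le3$ set
\[
\rho(s,r)=|\{u\in U:|\omega\cdot D_r\Gamma(u)-s|\le h\}|,\qquad
F(s)=\frac1{2h}\int_{s-h}^{s+h}\big(\rho(s',r')-\rho(s',r)\big)ds'.
\]
These functions are built from volumes of fibers of globally subanalytic sets. Such volumes are polynomials in subanalytic functions and their logarithms \cite{CLR}. So $\rho$ and $F$, as functions of all the variables $(s,r,r',h,\omega)$, are definable in the o-minimal structure $\R_{\rm an,exp}$. By the monotonicity theorem with parameters \cite{DM}, both $s\mapsto F(s)$ and $r\mapsto\rho(s,r)$ are piecewise monotone, with a number of pieces bounded independently of the other variables. Hence each has total variation at most a constant times its supremum norm.

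By Fubini's theorem $\widehat F(1/h)=2h(\sin1)^2(m(r')-m(r))$. Since $F$ has compact support, integration by parts and the Cauchy-Schwarz inequality give
\[
|\widehat F(1/h)|\le h\operatorname{Var}F\lesssim h\|F\|_\infty\lesssim h^{1/2}\|\rho(\cdot,r')-\rho(\cdot,r)\|_2 .
\]
Therefore
\begin{equation}\label{incr}
|m(r')-m(r)|^2\lesssim h^{-1}\int|\rho(s,r')-\rho(s,r)|^2ds.
\end{equation}
The same argument without the difference gives $|m(r)|^2\lesssim h^{-1}W_U(h)$. For fixed $s$ and $|w|\le 1$,
\[
\int_{-2}^2|\rho(s,r+w)-\rho(s,r)|^2dr\le|w|\,\operatorname{Var}\rho(s,\cdot)\,\sup_r\rho(s,r)\lesssim|w|\sup_r\rho(s,r)^2 .
\]
Integrating in $s$ and using \eqref{incr}, we see that Lemma \ref{besov} applies with $B^2\approx\lambda W_U(1/\lambda)$.
\end{proof}

\subsection{Verification of the slab condition}

Now $S$ is again a hypersurface. For a unit vector $\omega$ write $\omega^r=D_r^T\omega$ and $g(u,r)=\omega^r\cdot\Gamma(u)$.

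\begin{lem}\label{pairs}
Let $E$ be a measurable subset of a fixed cube in $\Omega$, and let $J\subset[0,1]$ be an interval with $|J|\gtrsim1$. Let $h\le1/2$ and $h\le\mu\lesssim1$, and suppose that $|\partial_rg|\lesssim\mu$ on $E\times J$. Suppose also that either $\mu\approx h$, or there is a unit vector $e$ with the following two properties:
\begin{enumerate}
\item every line parallel to $e$ meets $E$ in $O(1)$ intervals or points;
\item one of $|\partial_eg|$, $|\partial_e^2g|$, $|\partial_e\partial_rg|$ is $\gtrsim\mu$ throughout $E\times J$.
\end{enumerate}
Then
\[
\int_\R\sup_{r\in J}|\{u\in E:|g(u,r)-s|\le h\}|^2ds\lesssim h\log(1/h).
\]
\end{lem}

\begin{proof}
Choose a smooth $\zeta$ with $1_{[-1,1]}\le\zeta\le1_{[-2,2]}$, and put
\[
\rho=\int_E\zeta\Big(\frac{g-s}h\Big)du,\qquad \widetilde\rho=|\{u\in E:|g-s|\le2h\}|.
\]
Then $\rho\le\widetilde\rho$ and $|\partial_r\rho|\lesssim(\mu/h)\widetilde\rho$, so $\sup_J\rho^2\lesssim(\mu/h)\int_J\widetilde\rho^{\,2}dr$. It remains to prove
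\begin{equation}\label{pairbound}
\int_J\int_\R\widetilde\rho^{\,2}\,ds\,dr\lesssim h^2\mu^{-1}\log(1/h).
\end{equation}
This is clear if $\mu\approx h$, since $\widetilde\rho\lesssim1$ and $\int\widetilde\rho\,ds\lesssim h$.

Otherwise, by Minkowski's inequality we may replace $E$ by a single interval parallel to $e$, with coordinate $\theta$. The left side of \eqref{pairbound} is then at most $4h$ times the measure of
\[
\{(\theta,\theta',r):|g(\theta,r)-g(\theta',r)|\le4h\}.
\]
If $|\partial_\theta g|\gtrsim\mu$, this measure is $O(h/\mu)$. If $|\partial_\theta\partial_rg|\gtrsim\mu$, then for given $\theta,\theta'$ the set of admissible $r$ has measure $\lesssim\min(1,h/(\mu|\theta-\theta'|))$, and we integrate.

If $|\partial_\theta^2g|\gtrsim\mu$, we first split the interval, for each $r$, into at most two parts on which $g$ is monotone, and estimate them separately. On each part let $y,y'$ be the distances of $\theta,\theta'$ from the endpoint where $|\partial_\theta g|$ is least. Then $|g(\theta,r)-g(\theta',r)|\gtrsim\mu|y^2-y'^2|$, which again gives measure $O((h/\mu)\log(1/h))$.
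\end{proof}

\begin{prop}\label{verify}
Under any of the conditions \textup{(i), (ii), (iii)} of Theorem \ref{points}, there is a cube $U$ centered at $u_0$ with $W_U(h)\lesssim h\log^3(1/h)$ for small $h$.
\end{prop}

\begin{proof}
Let $\nu_0$ be a normal vector at $x_0$.

\textbf{The case when (i) or (ii) holds.} Fix $(\omega,r)\in S^{n-1}\times[0,1]$. If $\omega^r$ is not parallel to $\nu_0$, then $\partial_eg(u_0,r)\ne0$ for some $e$. If it is parallel, then (i) gives $\partial_e^2g(u_0,r)\ne0$ for some $e$, while (ii) gives
\[
\partial_e\partial_rg(u_0,r)=A^T\omega^r\cdot\partial_e\Gamma(u_0)\ne0
\]
for some $e$. By compactness, Lemma \ref{pairs} applies with $\mu=1$ to a small cube $U$, all $\omega$, and all intervals $J$ of a fixed small length.

\textbf{The case when only (iii) holds.} After a rotation and a reparametrization we have $\nu_0=e_n$, $A^Te_n=\alpha e_n$, $u_0=0$ and $\Gamma(u)=(x_0'+u,\phi(u))$, where $\phi$, $\nabla\phi$ and $\nabla^2\phi$ vanish at $0$. The gradient inequality of \L ojasiewicz \cite{Lo} implies that $|F|\lesssim|\nabla F|$ near a zero of an analytic function $F$. Applying it to $\phi$ and to each $\partial_j\phi$, we get
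\begin{equation}\label{loj}
|\phi|+|\nabla\phi|\lesssim|\nabla^2\phi|
\end{equation}
on a small cube $U$.

Write $\omega=(\omega',\omega_n)$. Since $A^T$ preserves $\R e_n$, we have $(\omega^r)'=e^{rA'}\omega'$ for some matrix $A'$. Thus $|(\omega^r)'|\approx|\omega'|$. Moreover, on each interval $J$ of a fixed small length there is a unit vector $e_J$ with $e_J\cdot(\omega^r)'\gtrsim|\omega'|$. Since $e_n\cdot A\Gamma=\alpha\phi$,
\begin{equation}\label{speed}
|\partial_rg|=|\omega^r\cdot A\Gamma|\lesssim|\omega'|+|\phi|.
\end{equation}

Cover $U$ by $E_0=\{u\in U:|\nabla^2\phi|\le h\}$, to which we assign $\sigma=h$, and by the sets
\[
E_{\sigma,e}=\{u\in U:|\nabla^2\phi|\le\sigma,\ |\partial_e^2\phi|\ge c\sigma\}.
\]
Here $\sigma$ is dyadic, $h\le\sigma\le2\sup_U|\nabla^2\phi|$, and $e$ runs over a fixed finite set of directions. There are $O(\log(1/h))$ sets. They belong to a subanalytic family, so each meets any line in $O(1)$ intervals or points.

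On each set take $\mu=|\omega'|+\sigma$. Then $|\partial_rg|\lesssim\mu$ by \eqref{loj} and \eqref{speed}. If $|\omega'|\ge C_1\sigma$ with $C_1$ large, then \eqref{loj} gives $|\partial_{e_J}g|\gtrsim\mu$. Otherwise $\mu\approx\sigma$, and $|\omega^r_n|\gtrsim1$ provided that $U$ and $h$ are small. In that case $|\partial_e^2g|\gtrsim\mu$ on $E_{\sigma,e}$, while $\mu\approx h$ for $E_0$. So Lemma \ref{pairs} applies to every set, and we sum by the triangle inequality in $L^2(ds)$.
\end{proof}

\section{Proofs of the $L^p$ estimates}

All our bounds for $p>2$ follow from one statement.

\begin{prop}\label{main}
Suppose that $S$ is not exceptional and that $0\le\psi\in C_0^\infty(\Omega)$ satisfies \textup{(L)}. Then $f\mapsto\sup_{r\in\R}|\A_r^\psi f|$ is bounded on $L^p$ for every $p>2$.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{points} and of (b)$\Rightarrow$(a) in Theorem \ref{char}.}
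By Proposition \ref{verify} or by hypothesis, $W_{U'}(h)\lesssim_\epsilon h^{1-\epsilon}$ for a cube $U'$ containing $U$ in its interior. Proposition \ref{slabL2} and Lemma \ref{dom} give (L) for any smooth $\psi$ with $1_U\le\psi\le1_{U'}$. Apply Proposition \ref{main} to $|f|$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{stein}.}
The Fourier transform of a compactly supported measure equals its convolution with a suitable Schwartz function, so its gradient obeys the same decay bound. Hence $|m^\psi|\lesssim\lambda^{-1/2+\epsilon}$ and $|\partial_rm^\psi|\lesssim\lambda^{1/2+\epsilon}$ for $|\xi|\approx\lambda$, $|r|\le3$. Lemma \ref{besov} gives (L), and Proposition \ref{main} applies. \qed

\medskip\noindent\textbf{Proof of sufficiency in Theorem \ref{below}.}
Combine Proposition \ref{slabL2} and Lemma \ref{global}. \qed

\medskip
We turn to Proposition \ref{main}. Let $\nu(u)$ be a non-vanishing analytic normal field, and set
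\[
q(u)=\nu(u)\cdot A\Gamma(u),\qquad Q(u)=(\nu(u),q(u))\in\R^{n+1},\qquad d(S)=\dim\operatorname{span}Q(\Omega).
\]
The number $d(S)$ does not depend on the choice of $\nu$. By analyticity it is unchanged if $\Omega$ is replaced by a non-empty open subset.

\begin{lem}\label{tri}
$S$ is exceptional if and only if $q\not\equiv0$ and $d(S)\le2$.
\end{lem}

\begin{proof}
$S$ is $z$-invariant exactly when $q=\nu\cdot Az$. If the normals span a line, then $S$ lies in a hyperplane and $d(S)\le2$. If they span a plane, then $d(S)\le2$ exactly when $q$ is a linear function of $\nu$. As $A$ is invertible, this means that $S$ is $z$-invariant for some $z$. In all other cases $d(S)\ge3$.
\end{proof}

\subsection{The case when $q\equiv0$}

If $S$ lies in a hyperplane $H$, then $A^T\nu\cdot x=0$ on $H$. So $H=\nu^\perp$ and $AH=H$. The conclusion follows from the non-isotropic Hardy-Littlewood theorem on $H$ and Fubini's theorem.

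Otherwise $S$ is of finite type, so $|m^a(\xi,r)|\lesssim|\xi|^{-c}$ for $0\le r\le 1$ and $a\in C_0^\infty(\Omega)$, with $c=c(a)>0$ \cite[Ch.~VIII, \S3.2]{St2}. There is an analytic vector field $X$ on $\Omega$ with $A\Gamma=(X\cdot\nabla)\Gamma$. Integration by parts gives
\[
\partial_r\A_r^\psi f=-\A_r^{\operatorname{div}(\psi X)}f .
\]
Hence $\|M^\psi_\lambda\|_{2\to2}\lesssim\lambda^{-c}$. Interpolate with the trivial bound on $L^\infty$ and use Lemma \ref{global}.

\subsection{The case when $d(S)\ge3$}

By a partition of unity and Lemma \ref{dom}, we may assume that $\Omega$ is a small ball on which one coordinate of $\nu$, say $\nu_n$, equals $1$. For $v,w\in\R^{n-1}$ define
\[
G(u)=\big|\partial_vQ\wedge(\partial_v^2Q+2\partial_wQ)\big|^2\,\big|\nu\cdot\partial_v^2\Gamma\big|^2 .
\]
We claim that $G\not\equiv0$ for some $v,w$. Both factors are analytic in $(u,v,w)$, so it suffices to show that neither vanishes identically. The second does not, because $S$ lies in no hyperplane. Suppose that the first does. Then $dQ$ has rank at most $1$, and $\partial_vQ\wedge\partial_v^2Q=0$ for all $v$. Since $Q$ is not constant, on some open set it is the composition of a submersion onto an interval with a regular curve $c$, and $c'\wedge c''=0$. So $c$ lies in a line and $d(S)\le2$, a contradiction.

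Fix such $v,w$. Since $G$ is analytic, there is $c_0>0$ with $|\{u\in\operatorname{supp}\psi:G(u)\le\tau\}|\lesssim\tau^{c_0}$.

Let $\lambda$ be large and $L=\lambda^\eta$, where $0<\eta\le1/200$. Take a smooth partition of unity $\{\zeta_i\}$ adapted to balls of radius $\approx L^{-2}$ with centers $u_i$. Put
\[
\psi_0=\sum_{G(u_i)<1/L}\psi\zeta_i,\qquad \psi_1=\psi-\psi_0 .
\]
We need three estimates, in which $C$ does not depend on $\eta$.

\smallskip\noindent
\textbf{(E1)} $\|M_\lambda^{\psi_j}\|_{2\to2}\lesssim_\epsilon\lambda^\epsilon$ for $j=0,1$ and every $\epsilon>0$.

\smallskip\noindent
\textbf{(E2)} $\|M_\lambda^{\psi_0}\|_{\infty\to\infty}\lesssim L^{-c_0}$ and $\|M_\lambda^{\psi_1}\|_{\infty\to\infty}\lesssim1$.

\smallskip\noindent
\textbf{(E3)} $\|M_\lambda^{\psi_1}\|_{6\to6}\lesssim L^C\lambda^{-1/200}$.

\smallskip
Fix $\eta$ with $C\eta<1/200$. Each of the two operators then gains a fixed power of $\lambda$ at one exponent. Interpolating, and taking $\epsilon$ small in (E1), we obtain $\|M_\lambda^\psi\|_{p\to p}\lesssim\lambda^{-\epsilon(p)}$ with $\epsilon(p)>0$ for every $2<p<\infty$. Lemma \ref{global} then yields Proposition \ref{main}.

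(E1) is Lemma \ref{dom}. (E2) holds because $G\le2/L$ on the support of $\psi_0$. It remains to prove (E3).

\subsection{Proof of (E3)}

We use the cone decoupling theorem of Bourgain-Demeter \cite[Theorem 1.2]{BD}. The form below follows from it by a linear change of variables, separation of the two halves of the cone, Fubini's theorem and H\"older's inequality.

\begin{thm}[\cite{BD}]\label{dec}
Fix $C_0\ge1$. Let $N\ge1$, and let $F_j$, $|j|\le C_0N$, be functions on $\R^3\times\R^l$ with spectrum in
\[
\big\{\mu(s,s^2,1)+e:\ C_0^{-1}\le|\mu|\le C_0,\ |s-j/N|\le C_0/N,\ |e|\le C_0N^{-2}\big\}\times\R^l .
\]
Then $\|\sum_jF_j\|_6\lesssim_{\epsilon}N^{1/3+\epsilon}\big(\sum_j\|F_j\|_6^6\big)^{1/6}$ for every $\epsilon>0$.
\end{thm}

\noindent\textbf{Reductions.} There are $O(L^{2n})$ terms $\psi\zeta_i$ in $\psi_1$, so we consider one of them. Use the coordinates
\[
u=u_i+\theta v+\theta^2w+y,\qquad y\in v^\perp,
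\]
and regard $\Gamma,\nu,Q$ as functions of $(\theta,y)$. (If $n=2$, there is no variable $y$.) Their derivatives are bounded uniformly in $i$. At the origin $G=|Q_\theta\wedge Q_{\theta\theta}|^2|\nu\cdot\Gamma_{\theta\theta}|^2\ge1/L$. Hence there are two coordinates of $Q$, neither of them $\nu_n$, forming a map $c(\theta,y)\in\R^2$ such that
\begin{equation}\label{curv}
|\det(c_\theta,c_{\theta\theta})|\gtrsim L^{-1/2},\qquad |\nu(\theta',y')\cdot\Gamma_{\theta\theta}(\theta,y)|\gtrsim L^{-1/2}
\end{equation}
whenever $\theta,\theta',y,y'$ are $O(L^{-2})$.

Let $\kappa=\lambda^{1/100}$, so that $L^2\le\kappa$. Consider
\[
Tf(x,r)=\iint P_\lambda f(x-D_r\Gamma(\theta,y))\,b(\theta,y,r)\,d\theta\,dy,
\]
where $b$ is supported in $\{|\theta|+|y|\lesssim L^{-2},\ |r|\le2\}$ and $|\partial^\gamma b|\lesssim_\gamma L^{2|\gamma|}$. Here $\beta$ may be any smooth function supported in the annulus. We shall prove
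\begin{equation}\label{ls}
\|Tf\|_{L^6(\R^{n+1})}\lesssim L^C\lambda^{-1/6}\kappa^{-1/2}\|f\|_6 .
\end{equation}
This implies (E3), because $\lambda^{-1}\partial_rT$ is a sum of operators of the same kind and $\sup_r|F|^6\le6\int|F|^5|\partial_rF|\,dr$.

Split $b$ smoothly according to intervals $I$ of length $\approx\kappa^{-9}$ in $\theta$, cubes $Y$ of side $\approx\kappa^{-18}$ in $y$, and intervals $J$ of length $\approx\kappa^{-18}$ in $r$. Write $T=\sum T_{I,Y,J}$ accordingly, and let $y_Y$ and $r_J$ be the centers of $Y$ and $J$.

We use two observations for $|\xi|\approx\lambda$. First, suppose that the gradient of a phase $\tau r+\xi\cdot D_r\Gamma$ is at least $\lambda\kappa^{-18}$ on the support of a piece. Then each integration by parts gains $\kappa^{36}/\lambda\le\lambda^{-1/2}$. Second,
\begin{equation}\label{normal}
|\nabla_{\theta,y}(\xi\cdot D_r\Gamma)|\le\lambda\kappa^{-18}\quad\Longrightarrow\quad D_r^T\xi=\mu\,\nu(\theta,y)+O(\lambda\kappa^{-18}),\quad|\mu|\approx\lambda .
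\end{equation}

\medskip\noindent\textbf{Estimate of the pieces.} For each $Y$ we claim that
\begin{equation}\label{pieces}
\Big(\sum_{I,J}\|T_{I,Y,J}f\|_6^6\Big)^{1/6}\lesssim L\,|Y|\,\lambda^{-1/6}\kappa^{-6}\|f\|_6 .
\end{equation}
The corresponding $\ell^\infty L^\infty$ bound is $O(|Y|\kappa^{-9})$. By interpolation it suffices to prove the $\ell^2L^2$ bound $O(L|Y|\lambda^{-1/2})$.

Fix $\xi$ and $r$; only $O(1)$ intervals $J$ contain $r$. Call $I$ active if the hypothesis of \eqref{normal} holds somewhere on the support of the piece. Inactive pieces have multipliers $O(\lambda^{-N})$ for all $N$. If some $I$ is active, then \eqref{normal} and \eqref{curv} give
\[
|\partial_\theta^2(\xi\cdot D_r\Gamma)|\gtrsim\lambda L^{-1/2}\qquad\text{for }|\theta|+|y|\lesssim L^{-2}.
\]
By van der Corput's lemma in $\theta$, each multiplier is $O(|Y|L^{1/4}\lambda^{-1/2})$. Every active $I$ contains a point $\theta$ with $|\xi\cdot D_r\Gamma_\theta(\theta,y_Y)|\lesssim\lambda\kappa^{-18}$. These points lie in an interval of length $O(L^{1/2}\kappa^{-18})$, so only $O(1)$ intervals are active. Plancherel's theorem gives the $\ell^2L^2$ bound, and \eqref{pieces} follows.

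\medskip\noindent\textbf{Decoupling.} Fix $Y$ and $J$. The space-time Fourier transform of $T_{I,Y,J}f$ is
\[
\widehat f(\xi)\,\beta(\xi/\lambda)\iiint e^{-i(\tau r+\xi\cdot D_r\Gamma)}\,b_{I,Y,J}\,d\theta\,dy\,dr .
\]
Let $\Theta_I$ be the set of $(\xi,\tau)$ with $|\xi|\approx\lambda$ for which the full gradient of the phase is at most $\lambda\kappa^{-18}$ somewhere on the support of $b_{I,Y,J}$. Insert a smooth cutoff, with bounded derivatives, which equals $1$ on $\Theta_I$ and is supported in its unit neighborhood. Call the resulting function $F_I$. The discarded multiplier and its derivatives are $O((\lambda+|\tau|)^{-N})$ for all $N$. Hence $\|T_{I,Y,J}f-F_I\|_6\lesssim_N\lambda^{-N}\|f\|_6$.

The $r$-derivative of the phase is $\tau+D_r^T\xi\cdot A\Gamma$. By \eqref{normal}, every point of the spectrum of $F_I$ satisfies
\[
(D_{r_J}^T\xi,-\tau)=\mu\,Q(\theta,y_Y)+O(\lambda\kappa^{-18})\quad\text{for some }\theta\in I,\ |\mu|\approx\lambda .
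\]
Write $c(\theta)=c(\theta,y_Y)$. After a linear change of variables independent of $I$, three of the frequency coordinates are therefore of the form
\[
\mu\,(c(\theta),1)+O(\kappa^{-18}),\qquad\theta\in I,\quad|\mu|\approx1 .
\]

Let $\rho\in\{\kappa^{-4},\kappa^{-6}\}$, and consider those $I$ whose centers lie in an interval of length $\rho$ about a point $\theta_0$. By \eqref{curv}, the linear map of $\R^3$ that sends
\[
(\rho c'(\theta_0),0),\qquad(\tfrac12\rho^2c''(\theta_0),0),\qquad(c(\theta_0),1)
\]
to the standard basis has norm $O(L^{1/2}\rho^{-2})$. We have $\kappa^{-18}\le\rho^3$. By Taylor's formula, this map takes the frequencies above to
\[
\mu(s,s^2,1)+O(L^{1/2}\rho),\qquad s=(\theta-\theta_0)/\rho .
\]
Apply Theorem \ref{dec} with $N\approx L^{-1/4}\rho^{-1/2}$, and then split each resulting interval into $O(L^{1/4})$ parts by H\"older's inequality. This decouples intervals of length $\rho$ into intervals of length $\rho^{3/2}$, in $\ell^6$, with constant $O(L\rho^{-1/6-\epsilon})$.

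We first pass to intervals of length $\kappa^{-4}$ by H\"older's inequality, at the cost $\kappa^{10/3}$. The two decoupling steps then lead to lengths $\kappa^{-6}$ and $\kappa^{-9}$, at the costs $L\kappa^{2/3+\epsilon}$ and $L\kappa^{1+\epsilon}$. Altogether,
\[
\Big\|\sum_IF_I\Big\|_6\lesssim L^2\kappa^{11/2}\Big(\sum_I\|F_I\|_6^6\Big)^{1/6}.
\]
Replace $F_I$ by $T_{I,Y,J}f$, with negligible error. Sum the sixth powers over the boundedly overlapping intervals $J$, and use \eqref{pieces}. Finally sum over $Y$, using $\sum|Y|\lesssim1$. This gives \eqref{ls}, and completes the proof of Proposition \ref{main}. \qed

\section{Proofs of the necessary conditions}

\subsection{Testing on slabs}

Suppose that $\M_U$ is bounded on $L^p$. Apply it to the indicator function of $\{|\omega\cdot x|<2h,\ |x|<R\}$, with $R$ large. We obtain
\begin{equation}\label{test}
\int_\R\sup_{1\le t\le2}|\{u\in U:|\omega\cdot\delta_t\Gamma(u)-s|\le h\}|^p\,ds\lesssim h .
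\end{equation}
The integrand is supported in a fixed bounded interval. For $p>2$, H\"older's inequality gives $W_U(h)\lesssim h^{2/p}$. Together with Theorem \ref{exc}, this proves (a)$\Rightarrow$(b) in Theorem \ref{char}.

In the setting of Theorem \ref{below}, the submanifold is of finite type. Its Fourier decay \cite[Ch.~VIII, \S3.2]{St2} shows that the sets in \eqref{test} have measure $O(h^c)$ for some $c>0$. For $p<2$ we get $W_U(h)\lesssim h^{1+c(2-p)}$, which completes the proof of that theorem.

\subsection{Exceptional hypersurfaces}

Let $N$ be a large integer and $h=2^{-N}$. Put
\[
Z=\Big\{\Big(\sum_{k=1}^N\varepsilon_k2^{-k},\ -\sum_{k=1}^N\varepsilon_k2^{-k}\frac kN\Big):\varepsilon_k\in\{0,1\}\Big\},\qquad Z_\sigma=\{a\sigma+b:(a,b)\in Z\}.
\]

\begin{lem}\label{keich}
For $\sigma\ge2$, the set $Z_\sigma$ consists of $2^N$ points which are $h$-separated. For $0\le\sigma\le1/2$, its $2h$-neighborhood has measure $O(1/N)$.
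\end{lem}

\begin{proof}
The points of $Z_\sigma$ are $\sum\varepsilon_k2^{-k}d_k$ with $d_k=\sigma-k/N$. If $\sigma\ge2$, the $d_k$ decrease and are at least $1$. Two sums whose digits first differ at $k$ are then at distance at least $d_k(2^{-k}-\sum_{k<j\le N}2^{-j})\ge h$.

If $0\le\sigma\le1/2$, let $k_0=\lfloor N\sigma\rfloor$. The terms with $k>k_0$ contribute $O(2^{-k_0}/N)$. So the neighborhood is covered by $2^{k_0}$ intervals of length $O(2^{-k_0}/N+h)$, and $2^{k_0}h\le2^{-N/2}$.
\end{proof}

\begin{lem}\label{nik}
Let $u_0$ be an interior point of $U$, let $x_0\in\R^n$, and put $y_0=x_0-\Gamma(u_0)$. Suppose that there are smooth real functions $F(y,\alpha)$, $H(x,\alpha)$, $r(x,\alpha)$, defined for $(x,y,\alpha)$ near $(x_0,y_0,0)$, with $r(x_0,0)=0$ and
\begin{equation}\label{ident}
F\big(x-D_{r(x,\alpha)}\Gamma(u),\alpha\big)=H(x,\alpha)
\end{equation}
for $u$ near $u_0$. If $\nabla_yF\ne0$, $\nabla_xH\ne0$ and $\partial_\alpha F\ne\partial_\alpha H$ at the base point, then $\M_U$ is unbounded on $L^p$ for every $p<\infty$.
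\end{lem}

\begin{proof}
We may multiply $F$ and $H$ by the same non-zero constant, and add the same affine function of $\alpha$ to both. So we may assume that $F=H=0$, $\partial_\alpha F=1/4$ and $\partial_\alpha H=3$ at the base point.

Choose a small open box $\mathcal Y$ about $y_0$ in local coordinates $(y',s)$ with $s=F(y,0)$. Then choose a smaller open box $\mathcal X$ about $x_0$ in local coordinates $(x',s)$ with $s=H(x,0)$, and a neighborhood $U_0\subset U$ of $u_0$. We arrange that $x-D_{r(x,\alpha)}\Gamma(u)\in\mathcal Y$ for $x\in\mathcal X$, $u\in U_0$ and small $\alpha$. With $\rho=h^2$, define
\begin{align*}
E&=\{x\in\mathcal X:|H(x,\rho a)+\rho b|<\rho h\text{ for some }(a,b)\in Z\},\\
E'&=\{y\in\mathcal Y:|F(y,\rho a)+\rho b|<\rho h\text{ for some }(a,b)\in Z\}.
\end{align*}
By \eqref{ident}, $\M_U1_{E'}\ge|U_0|$ on $E$.

Both sets lie in $\{|s|\lesssim\rho\}$. In that region Taylor's formula gives
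\begin{align*}
H(x,\rho a)+\rho b&=s+\rho\,(a\sigma_1(x')+b)+O(\rho^2),\\
F(y,\rho a)+\rho b&=s+\rho\,(a\sigma_2(y')+b)+O(\rho^2),
\end{align*}
where $2\le\sigma_1\le4$ and $0\le\sigma_2\le1/2$. By Lemma \ref{keich} and Fubini's theorem, $|E|\gtrsim\rho$ and $|E'|\lesssim\rho/N$. Hence $\|\M_U\|_{p\to p}\gtrsim N^{1/p}$ for all large $N$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exc}.}
Since $q\not\equiv0$ is analytic, there is an interior point $u_0$ of $U$ with $q(u_0)\ne0$. We verify the hypotheses of Lemma \ref{nik}.

\textbf{Type (I).} Let $\nu\cdot\Gamma\equiv c$, with $\nu$ constant. Take $x_0=0$ and
\[
r=\alpha,\qquad F(y,\alpha)=\nu\cdot D_{-\alpha}y,\qquad H(x,\alpha)=\nu\cdot D_{-\alpha}x-c .
\]
Then \eqref{ident} holds. At the base point both gradients equal $\nu$, and $\partial_\alpha F-\partial_\alpha H=q(u_0)\ne0$.

\textbf{Type (II).} Let $V$ be the plane spanned by the normals, and let $\mathbf b=Az$. Then $\nu(u_0)\cdot\mathbf b=q(u_0)\ne0$. Choose a basis $v_1,v_2$ of $V$ such that $v_1$ is not parallel to $\nu(u_0)$ and $v_1\cdot\mathbf b\ne0$, and write $x_j=v_j\cdot x$. By the constant rank theorem, the piece of $S$ near $u_0$ is given by an equation
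\[
(x-z)_2=g((x-z)_1).
\]
Its normal is $v_2-g'v_1$, so $g'\ne\mathbf b_2/\mathbf b_1$ at the point $(\Gamma(u_0)-z)_1$.

By $z$-invariance, $z+D_r(\Gamma(u)-z)$ stays in this piece of $S$ for small $r$ and $u$ near $u_0$. For $y=x-D_r\Gamma(u)$ this says that
\[
(x-D_rz)_2=y_2+g\big((x-D_rz)_1-y_1\big).
\]
Take $x_0=z$. Since $\mathbf b_1\ne0$, the equation $(x-D_rz)_1=\alpha$ defines $r=r(x_1,\alpha)$ near $(x_0,0)$, with value $0$ at that point. Put
\[
F(y,\alpha)=y_2+g(\alpha-y_1),\qquad H(x,\alpha)=(x-D_{r(x_1,\alpha)}z)_2 .
\]
Then \eqref{ident} holds and $\partial_{y_2}F=\partial_{x_2}H=1$. At the base point,
\[
\partial_\alpha F=g'\big((\Gamma(u_0)-z)_1\big)\ne\mathbf b_2/\mathbf b_1=\partial_\alpha H .
\]
Lemma \ref{nik} applies, and the proof is complete. \qed

\end{document}
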